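\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\textbf{A Short Proof of the Static Folk Theorem for Competing Mechanisms in Games Played Through Agents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, constructive proof of the static folk theorem of Han and Leal (2024), for any two or more principals and any two or more agents. A deviating principal is punished by adding to his rivals' equilibrium offers a bonus for the action profile he likes least. One inequality then shows that his minmax value is his lowest gross payoff and that he cannot earn more by deviating. Because the punishment only raises offers, no agent gains by misreporting. The proof needs no reduction of deviations to single transfer schedules, no abstract minmax punishment, and no tie-breaking against the deviator.

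\medskip

\noindent \textit{Keywords}: competing mechanisms, games played through agents, folk theorem

\noindent \textit{JEL classifications}: C72, D82, D86
\end{abstract}

\section{Introduction\label{sec:intro}}

Several principals often try to influence the same agents with money. In the Games Played Through Agents (GPTA) of Prat and Rustichini (2003), they do so by promising payments that depend on each agent's action. Han and Leal (2024) let these promises depend on the agents' messages as well. In their deviator-reporting mechanisms (DRMs), agents name any principal who has left the equilibrium, and the other principals' offers adjust to punish him. Their main theorem says that an allocation arises in a truthful equilibrium exactly when agents choose optimal actions and every principal receives at least his minmax value.

The original proof works with the minmax value as it is defined, through three nested optimization problems. It first reduces deviations to DRMs to deviations to single transfer schedules. It then bounds equilibrium payoffs from below by a chain of minmax inequalities. For the converse, it picks a solution of the minmax problem as the punishment and has the agents coordinate on the optimal actions that are worst for the deviator. The existence of that solution, and of continuation equilibria after several principals deviate, is taken as given.

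We show that these steps can be dropped. A principal who offers nothing receives at least his lowest gross payoff. His rivals can hold him to that payoff by keeping their equilibrium offers and adding a large bonus for his worst action profile: he must either accept that profile or outbid the bonus at a cost that wipes out his gain. This holds whatever he offers and however ties are broken. An agent who misreports on her own can only lower the offers she receives. These three observations make up the proof, which is given in full in Appendices A and B and uses no outside result.

Section \ref{sec:GPTA} sets out the model. Section \ref{sec:CMGPTA} defines the game with DRMs and states the results, and Section \ref{sec:conclusion} concludes. Appendix D treats Han and Leal's extension to general mechanisms.

\subsection{Literature Review\label{sec:litrev}}

The model and Theorems \ref{thm:folk} and \ref{thm:regular} are due to Han and Leal (2024), and we know of no earlier proofs other than theirs. The closest precedent for our argument is their Proposition 2. It concerns two principals and two agents, where each agent has two actions and cares only about money. There they identify the lowest gross payoff as the relevant bound, using the zero offer and a punishment that is too expensive to outbid. We take both ideas from that special case. What we add is that they work in the whole model and can replace the general proof, and that placing the punishment on top of the equilibrium offers settles the agents' reporting incentives at the same time.

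Asking agents about competitors' mechanisms is central to Epstein and Peters (1999). Yamashita (2010) proves a folk theorem by following the recommendation of a majority of three or more agents; see also Peters and Troncoso-Valverde (2013). Han (2021) uses DRMs, again with three or more agents. Our use of the fact that one agent cannot form a majority comes from this literature. That large nonnegative promises can induce any outcome, and are free when they are not paid, is the starting point of Monderer and Tennenholtz (2004).

\section{Games Played Through Agents\label{sec:GPTA}}

The principals are $\mathcal{M}=\{1,\dots ,M\}$ and the agents are $\mathcal{N}=\{1,\dots ,N\}$, with $M,N\geq 2$. Agent $n$ chooses an action $s_{n}\in S_{n}$, and $S=\prod_{n}S_{n}$. An \emph{offer} by principal $m$ is a list $t^{m}=(t_{n}^{m})_{n\in \mathcal{N}}$ of transfer schedules $t_{n}^{m}:S_{n}\rightarrow \mathbb{R}_{+}$. We write $T^{m}$ for the set of all offers and $T=\prod_{m}T^{m}$. Inequalities between offers are pointwise. Given gross payoffs $G^{m}:S\rightarrow \mathbb{R}$ and $F_{n}:S_{n}\rightarrow \mathbb{R}$, the net payoffs of principal $m$ and agent $n$ are
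\begin{equation*}
v^{m}(s,t^{m})=G^{m}(s)-\sum_{n\in \mathcal{N}}t_{n}^{m}(s_{n}),\qquad u_{n}(s_{n},t)=F_{n}(s_{n})+\sum_{m\in \mathcal{M}}t_{n}^{m}(s_{n}).
\end{equation*}
Let $\hat{S}(t)$ be the set of profiles $s$ in which every $s_{n}$ maximizes $u_{n}(\cdot ,t)$.

The definitions below, which are those of Han and Leal, require an optimal action to exist at every $t\in T$. This forces each $S_{n}$ to be finite: given distinct actions $a_{1},a_{2},\dots $, a schedule paying $i+|F_{n}(a_{i})|$ for $a_{i}$ would leave agent $n$ with no optimal action. We therefore take $S$ to be finite.\footnote{One could admit infinite action sets by restricting the schedules. The proof of Theorem \ref{thm:folk} is unchanged if each $S_{n}$ is a compact metric space, gross payoffs are continuous, and the schedules are all nonnegative upper semicontinuous functions. Optimal actions and worst profiles then exist, all functions involved are bounded, and a bonus at one point preserves upper semicontinuity.} Principal $m$'s lowest gross payoff is
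\begin{equation*}
\underline{G}^{m}=\min_{s\in S}G^{m}(s).
\end{equation*}

\section{Competing mechanisms\label{sec:CMGPTA}}

\subsection{The Game with Deviator-Reporting Mechanisms}

Messages lie in $\overline{\mathcal{M}}=\mathcal{M}\cup \{0\}$, where $0$ stands for ``no deviator.'' A DRM for principal $m$ is specified by a \emph{default} offer $t^{m}\in T^{m}$ and a \emph{punishment} offer $t^{m,k}\in T^{m}$ for each rival $k$. It is the map $\lambda ^{m}:\overline{\mathcal{M}}^{N}\rightarrow T^{m}$ with value
\begin{equation}
\begin{cases}
t^{m,k} & \text{if more than }N/2\text{ agents send }k\in \mathcal{M}\setminus \{m\}, \\
0 & \text{if two distinct messages other than }m\text{ are each sent by }N/2\text{ agents}, \\
t^{m} & \text{otherwise.}
\end{cases}
\label{DRM}
\end{equation}
Let $\Lambda ^{m}$ be the set of these maps and $\Lambda =\prod_{m}\Lambda ^{m}$.

Principals choose their DRMs simultaneously. Each agent $n$ sees the profile $\lambda \in \Lambda $ and privately sends one message to each principal, according to a communication strategy $x_{n}:\Lambda \rightarrow \overline{\mathcal{M}}^{M}$. She then sees the resulting offers $t\in T$ and takes the action $\sigma _{n}(\lambda ,c_{n},t)$, where $c_{n}$ lists the messages she sent.

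\begin{definition}
\label{def:eq}A profile $(\hat{\lambda},\hat{x},\hat{\sigma})$ is a $\Lambda $-equilibrium when the following hold.

\begin{enumerate}
\item For every $n$ and $(\lambda ,c_{n},t)$, the action $\hat{\sigma}_{n}(\lambda ,c_{n},t)$ maximizes $u_{n}(\cdot ,t)$.

\item At every $\lambda \in \Lambda $, no agent $n$ gains by replacing $\hat{x}_{n}(\lambda )$ with other messages, given $\hat{x}_{-n}(\lambda )$ and $\hat{\sigma}$.

\item No principal $m$ gains by replacing $\hat{\lambda}^{m}$ with another DRM, given $\hat{\lambda}^{-m}$, $\hat{x}$ and $\hat{\sigma}$.
\end{enumerate}

\noindent It is truthful if all messages at $\hat{\lambda}$ are $0$ and, whenever principal $k$ alone deviates, all agents send $k$ to every other principal.
\end{definition}

\subsection{Equilibrium characterization}

An \emph{allocation} $(s,d)\in S\times \mathbb{R}_{+}^{M\times N}$ records the actions taken and the amount $d_{n}^{m}$ that principal $m$ pays agent $n$. It satisfies Agent Maximization (AM) if some $t\in T$ has $s\in \hat{S}(t)$ and $t_{n}^{m}(s_{n})=d_{n}^{m}$ for all $m$ and $n$. It satisfies Principal Individual Rationality (PIR) if $G^{m}(s)-\sum_{n}d_{n}^{m}\geq \underline{V}^{m}$ for all $m$, where\footnote{Han and Leal write $\max $ for $\sup $. The two agree whenever the maximum exists. That the outer minimum is attained is shown in Appendix A.}
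\begin{equation}
\underline{V}^{m}=\min_{t^{-m}\in T^{-m}}\ \sup_{t^{m}\in T^{m}}\ \min_{s\in \hat{S}(t^{m},t^{-m})}v^{m}(s,t^{m}).  \label{minmax}
\end{equation}
Let $Z^{\ast }$ be the set of allocations that satisfy both conditions.

The following result contains the only calculation we need. We write $t^{-k,k}=(t^{m,k})_{m\neq k}$ for the offers that punish principal $k$.

\begin{proposition}
\label{prop:bonus}For every $t\in T$ and $k\in \mathcal{M}$, there are offers $t^{m,k}\geq t^{m}$, one for each $m\neq k$, such that
\begin{equation}
v^{k}(s,\tau )\leq \underline{G}^{k}\quad \text{for all }\tau \in T^{k}\text{ and all }s\in \hat{S}(\tau ,t^{-k,k}).  \label{bound}
\end{equation}
Moreover, $\underline{V}^{k}=\underline{G}^{k}$.
\end{proposition}

\begin{proof}
See Appendix A.
\end{proof}

\begin{theorem}[Static Folk Theorem; Han and Leal (2024)]
\label{thm:folk}An allocation arises in a truthful $\Lambda $-equilibrium if and only if it belongs to $Z^{\ast }$.
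\end{theorem}

\begin{proof}
See Appendix B.
\end{proof}

\bigskip

Each part of Proposition \ref{prop:bonus} has one job. The identity $\underline{V}^{k}=\underline{G}^{k}$ reduces necessity to a single deviation, the zero offer. The bound (\ref{bound}) deters deviations. It covers every offer $\tau $ and every optimal response, so we never ask which mechanism produced $\tau $ or how ties are broken. Finally, the inequality $t^{m,k}\geq t^{m}$ keeps the agents truthful.\footnote{This matters when $N=2$. If one agent reports a deviator $k$ to principal $m$ and the other sends $m$ his own name, (\ref{DRM}) returns the default rather than zero. With $t^{m,k}=0$ and $t^{m}\equiv 1$, for example, this lie is profitable, a case that the original proof does not address. Han and Leal also describe the two-agent rule as paying zero after any disagreement. Our proof is valid under either rule.}

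Since the minmax value is explicit, so is the equilibrium set.

\begin{corollary}
\label{cor:explicit}An allocation $(s,d)$ arises in a $\Lambda $-equilibrium if and only if
\begin{equation*}
G^{m}(s)-\sum_{n\in \mathcal{N}}d_{n}^{m}\geq \min_{S}G^{m}\ \text{ for all }m,\qquad F_{n}(s_{n})+\sum_{m\in \mathcal{M}}d_{n}^{m}\geq \max_{S_{n}}F_{n}\ \text{ for all }n.
\end{equation*}
In that case it also arises in a truthful one.
\end{corollary}

\begin{proof}
See Appendix C.
\end{proof}

\section{Conclusion\label{sec:conclusion}}

The static folk theorem follows from one explicit punishment: the equilibrium offers plus a bonus for the deviator's worst outcome. The equilibrium allocations are those in which each principal gets at least his lowest gross payoff and each agent gets at least what she could obtain without transfers. The argument uses the fact that principals in this model can commit to transfers of any size. In a different model with budget limits, the bonus may be infeasible and the minmax value may be higher.

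\section{Appendix}

\subsection{Appendix A: Proof of Proposition \protect\ref{prop:bonus}}

Write $\osc f=\sup f-\inf f$. Choose $w\in S$ with $G^{k}(w)=\underline{G}^{k}$, and put
\begin{equation*}
h_{n}=F_{n}+\sum_{m\neq k}t_{n}^{m},\qquad B=\osc G^{k}+\max_{n}\osc h_{n}.
\end{equation*}
For $m\neq k$, obtain $t_{n}^{m,k}$ from $t_{n}^{m}$ by adding the bonus $B$ to the payment for $w_{n}$. Then $t^{m,k}\geq t^{m}$.

Let $\tau \in T^{k}$ and $s\in \hat{S}(\tau ,t^{-k,k})$. If $s=w$, then $v^{k}(s,\tau )\leq \underline{G}^{k}$ because transfers are nonnegative. Otherwise some agent $n$ weakly prefers $s_{n}\neq w_{n}$ to $w_{n}$, so
\begin{equation*}
\tau _{n}(s_{n})\geq \tau _{n}(w_{n})+(M-1)B+h_{n}(w_{n})-h_{n}(s_{n})\geq \osc G^{k}.
\end{equation*}
Hence $v^{k}(s,\tau )\leq G^{k}(s)-\osc G^{k}\leq \underline{G}^{k}$, which proves (\ref{bound}).

The zero offer shows that the supremum in the definition of $\underline{V}^{k}$ is at least $\underline{G}^{k}$ for every $t^{-k}$. By (\ref{bound}), it equals $\underline{G}^{k}$ at $t^{-k,k}$. So the outer minimum is attained and $\underline{V}^{k}=\underline{G}^{k}$. $\blacksquare $

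\subsection{Appendix B: Proof of Theorem \protect\ref{thm:folk}}

\noindent \emph{Only if.} The allocation of any $\Lambda $-equilibrium satisfies AM by Condition 1. By choosing the DRM whose offers are all zero, principal $m$ gets at least $\underline{G}^{m}=\underline{V}^{m}$ whatever the agents do. Condition 3 therefore gives PIR.

\medskip

\noindent \emph{If.} Let $(s,d)\in Z^{\ast }$, and take $t\in T$ as in AM. Let $\hat{\lambda}^{m}$ have default $t^{m}$ and the punishments $t^{m,k}\geq t^{m}$ of Proposition \ref{prop:bonus}. At any $\lambda \in \Lambda $, every agent sends every principal the message
\begin{equation*}
r(\lambda )=
\begin{cases}
k & \text{if }k\text{ is the only principal with }\lambda ^{k}\neq \hat{\lambda}^{k}, \\
0 & \text{if no principal, or more than one, has deviated.}
\end{cases}
\end{equation*}
Agent $n$ always takes an optimal action, and takes $s_{n}$ whenever it is optimal. These strategies are truthful, satisfy Condition 1, and produce $(s,d)$.

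For Condition 2, fix any $\lambda $ and let $r=r(\lambda )$. If $r\in \{0,m\}$, principal $m$ makes the default offer of $\lambda ^{m}$. Otherwise $\lambda ^{m}=\hat{\lambda}^{m}$ and he offers $t^{m,r}\geq t^{m}$. In both cases his offer is at least his default. Since $N\geq 2$, one agent cannot create a strict majority for a different message. By (\ref{DRM}), any change in her messages therefore leaves each principal's offer as it is, or replaces it with his default or with zero. No transfer rises, so she does not gain.

For Condition 3, suppose that principal $k$ alone deviates. His rivals then offer $t^{-k,k}$, and by (\ref{bound}) he earns at most $\underline{G}^{k}=\underline{V}^{k}$. By PIR, this is no more than he earns at $(s,d)$. $\blacksquare $

\subsection{Appendix C: Proof of Corollary \protect\ref{cor:explicit}}

The ``only if'' part of Appendix B does not use truthfulness, so $\Lambda $-equilibria and truthful $\Lambda $-equilibria both yield $Z^{\ast }$. The principals' inequalities are PIR, by Proposition \ref{prop:bonus}. AM implies the agents' inequalities because transfers are nonnegative. Conversely, if the agents' inequalities hold, then AM holds with the schedules that pay $d_{n}^{m}$ for $s_{n}$ and nothing for any other action. $\blacksquare $

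\subsection{Appendix D: General mechanisms}

This appendix is not needed for Theorem \ref{thm:folk}. In Han and Leal's general game, agent $n$ sends principal $m$ a message from a set $C_{n}^{m}$. At the same time, without seeing the other mechanisms, principal $m$ sends himself a message $x_{0}^{m}(\gamma ^{m})\in C_{0}^{m}$. His mechanism $\gamma ^{m}\in \Gamma ^{m}$ maps these $N+1$ messages into $T^{m}$. A $\Gamma $-equilibrium satisfies Conditions 1--3 of Definition \ref{def:eq} with these mechanisms and messages. In addition, each $\hat{x}_{0}^{m}(\gamma ^{m})$ must be optimal for $m$ at $(\gamma ^{m},\hat{\gamma}^{-m})$.

For each $k$, fix offers $\tilde{t}^{-k,k}$ that attain the minimum defining $\underline{V}^{k}$, and let $\tilde{\gamma}^{-k}$ be the constant mechanisms that make these offers. Agents \emph{break ties against} $k$ if at each $t$ they choose a minimizer of $v^{k}(\cdot ,t^{k})$ on $\hat{S}(t)$. A game that is \emph{regular} in Han and Leal's sense has the following two properties.

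\begin{enumerate}
\item[(i)] Each agent's message set $C_{n}^{m}$ has at least $M+1$ elements, so we may regard $\overline{\mathcal{M}}$ as a subset of it.

\item[(ii)] There are communication strategies $\bar{x}$ that satisfy Condition 2 at every $\gamma \in \Gamma $, and under which each $\bar{x}_{0}^{k}(\gamma ^{k})$ is optimal for $k$ at $(\gamma ^{k},\tilde{\gamma}^{-k})$ when agents break ties against $k$.
\end{enumerate}

As in their proof, $\Gamma ^{m}$ is understood to contain the constant mechanisms and the DRMs. A DRM here ignores the principal's own message and reads any message outside $\overline{\mathcal{M}}$ as $m$.

\begin{theorem}[Han and Leal (2024)]
\label{thm:regular}In a regular game, the set of $\Gamma $-equilibrium allocations is $Z^{\ast }$.
\end{theorem}

Property (ii) refers to the particular punishments $\tilde{t}^{-k,k}$. We therefore keep them, as Han and Leal do, and add a flat bonus.

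\medskip

\begin{proof}
Necessity is proved exactly as in Appendix B. For sufficiency, let $(s,d)\in Z^{\ast }$, take $t$ as in AM, and let $b$ be the largest payment in $t$. Let $\hat{\gamma}^{m}$ be the DRM with default $t^{m}$ and punishments $\tilde{t}^{m,k}+b\geq t^{m}$, where $b$ is added to every payment. Principals send messages to themselves according to $\bar{x}$. Agents always take optimal actions, and behave as follows.

\begin{itemize}
\item At $\hat{\gamma}$, they send $0$, and agent $n$ takes $s_{n}$ whenever it is optimal.

\item If $k$ alone deviates, to $\gamma ^{k}$, they send $k$ to his rivals, send him the messages that $\bar{x}$ prescribes at $(\gamma ^{k},\tilde{\gamma}^{-k})$, and break ties against him.

\item At all other profiles they follow $\bar{x}$, so Condition 2 holds there by (ii).
\end{itemize}

In the first two cases, as in Appendix B, an agent cannot raise the offer of a non-deviating principal by changing her message to him. We may thus hold those messages fixed. This settles all communication at $\hat{\gamma}$, where principals' own messages have no effect and the allocation is $(s,d)$.

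After $k$ deviates, his payoff and the agents' payoffs depend on the messages sent to him as they do at $(\gamma ^{k},\tilde{\gamma}^{-k})$, except that each agent receives an extra $(M-1)b$. These messages, including his own, are therefore optimal by (ii). If they produce the offer $\tau $, he earns $\min \{v^{k}(s^{\prime },\tau ):s^{\prime }\in \hat{S}(\tau ,\tilde{t}^{-k,k})\}\leq \underline{V}^{k}$. By PIR, he does not gain.
\end{proof}

\begin{thebibliography}{9}
\bibitem{EP} Epstein, L. G. and M. Peters (1999). A revelation principle for competing mechanisms. \emph{Journal of Economic Theory} 88, 119--160.

\bibitem{H} Han, S. (2021). Robust equilibria in general competing mechanism games. arXiv:2109.13177, revised 2023.

\bibitem{HL} Han, S. and A. Leal (2024). Competing mechanisms in games played through agents: Theory and experiment. arXiv:2403.03317.

\bibitem{MT} Monderer, D. and M. Tennenholtz (2004). K-implementation. \emph{Journal of Artificial Intelligence Research} 21, 37--62.

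\bibitem{PT} Peters, M. and C. Troncoso-Valverde (2013). A folk theorem for competing mechanisms. \emph{Journal of Economic Theory} 148, 953--973.

\bibitem{PR} Prat, A. and A. Rustichini (2003). Games played through agents. \emph{Econometrica} 71, 989--1026.

\bibitem{Y} Yamashita, T. (2010). Mechanism games with multiple principals and three or more agents. \emph{Econometrica} 78, 791--801.
\end{thebibliography}

\end{document}
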